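\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\KX}{\mathscr{K}_X}
\newcommand{\MM}{\mathcal{M}}

\begin{document}
\title[Properness and twisted K\"ahler--Ricci solitons]{A short proof of the properness criterion for twisted K\"ahler--Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jin, Liu and Zhang relating twisted K\"ahler--Ricci solitons with semipositive twisting form to the properness of the twisted $K$--energy, including the linear Moser--Trudinger inequality. Both implications come from one compactness statement, whose $C^0$ estimate is obtained from the Poincar\'e inequality and Ko{\l}odziej's theorem. No flow, geodesic or weak solution is used, and no existence theorem for Monge--Amp\`ere equations is assumed.
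\end{abstract}
\maketitle

\section{Introduction}
Throughout, $M$ is a Fano manifold of dimension $n$ and $X$ is a holomorphic vector field on it. A K\"ahler--Ricci soliton is a metric $\omega\in2\pi c_1(M)$ with $\Ric(\omega)=\omega+L_X\omega$. For $X=0$, Tian \cite{T} related the existence of such a metric to the properness of the $K$--energy, and Phong--Song--Sturm--Weinkove \cite{PSSW} showed that the energy then grows linearly. Solitons were treated by Cao--Tian--Zhu \cite{CTZ}, twisted K\"ahler--Einstein metrics by Sz\'ekelyhidi \cite{Sz} and Zhang--Zhang \cite{ZZ}, and twisted solitons by Jin--Liu--Zhang \cite{JLZ}. Our purpose is to simplify the proof of the main theorem of \cite{JLZ}.

We call a function or form \emph{invariant} if the flow of $\IM X$ preserves it. Fix an invariant K\"ahler metric $\omega_0\in2\pi c_1(M)$, and let $\KX$ be the set of all invariant K\"ahler metrics in this class. We abbreviate
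\[
\Ric_X(\omega)=\Ric(\omega)-L_X\omega .
\]

\begin{defn}
Let $\beta>0$. A \emph{twisting form} is a smooth, closed, invariant, semipositive $(1,1)$--form $\eta$ in the class $(1-\beta)[\omega_0]$. A metric $\omega\in\KX$ is a \emph{twisted K\"ahler--Ricci soliton} with respect to $\eta$ if
\begin{equation}\label{soliton}
\Ric_X(\omega)=\beta\omega+\eta .
\end{equation}
\end{defn}

The twisted $K$--energy $\widetilde\mu_{\omega_0,\eta}$, Aubin's functional $J_{\omega_0}$ and its weighted version $\widetilde J_{\omega_0}$ are recalled in section \ref{s2}. They do not change when a constant is added to the potential, so we regard them as functions on $\KX$. The $K$--energy is \emph{proper} if $\widetilde\mu_{\omega_0,\eta}\ge f(J_{\omega_0})$ for an increasing function $f$ that tends to $+\infty$.

\begin{thm}[{\cite[Theorem 1.1]{JLZ}}]\label{main}
Let $\beta>0$ and let $\eta$ be a twisting form.
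\begin{enumerate}
\item If $\widetilde\mu_{\omega_0,\eta}$ is proper, then \eqref{soliton} has a solution in $\KX$.
\item If $\eta$ is strictly positive at some point and \eqref{soliton} has a solution $\omega_{TKS}\in\KX$, then there are constants $C_1,C_2>0$ such that
\begin{equation}\label{MT}
\widetilde\mu_{\omega_0,\eta}(\omega)\ge C_1\widetilde J_{\omega_0}(\omega)-C_2\qquad\text{for all }\omega\in\KX .
\end{equation}
In particular $\widetilde\mu_{\omega_0,\eta}$ is proper.
\end{enumerate}
\end{thm}

\begin{rem}
The constants depend only on $\beta,\eta,X$ and $(M,\omega_{TKS})$, except that $C_2$ also records the choice of base point $\omega_0$. This is unavoidable, because \eqref{MT} at $\omega=\omega_{TKS}$ forces $C_2\ge\widetilde\mu_{\omega_{TKS},\eta}(\omega_0)$.
\end{rem}

\begin{cor}\label{cor}
For $0<\beta<1$ the following are equivalent:
\begin{enumerate}
\item equation \eqref{soliton} is solvable for some twisting form;
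\item some $\omega\in\KX$ satisfies $\Ric_X(\omega)>\beta\omega$;
\item an inequality \eqref{MT} holds for every twisting form;
\item equation \eqref{soliton} is solvable for every twisting form.
\end{enumerate}
\end{cor}

In \cite{JLZ}, part (1) rests on Zhu's existence theorem \cite{Z} and on the bound of \cite{CTZ} for the weighted Green function of the varying metric. Part (2) needs in addition a smoothing lemma for the twisted K\"ahler--Ricci flow and the bootstrap of \cite{PSSW}. The closest short argument is that of Sz\'ekelyhidi \cite{Sz}, for $X=0$ and $\eta>0$. It uses Yau's theorem, the $C^0$ estimate of Bando--Mabuchi \cite{BM}, and a lower bound for the energy obtained from geodesics in the space of K\"ahler metrics \cite{CT}; that bound can now be taken from Berndtsson's convexity theorem \cite{Bn}. The variational method \cite{DR,HL} is more general, but requires finite energy spaces, convexity along weak geodesics, and the uniqueness and regularity of weak minimizers.

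The proof below needs none of these results. One Bochner formula gives the openness of the continuity path, the monotonicity of the energies along it, and a Poincar\'e inequality. The main point is that this Poincar\'e inequality already bounds the Monge--Amp\`ere density in some $L^{r}$ with $r>1$, uniformly even when the Ricci lower bound tends to zero. The resulting compactness statement is then used twice. Moving forward from a trivial solution proves (1). Moving backward from a soliton gives an entropy inequality, which implies (2) after a linear perturbation. Besides linear elliptic theory we quote only three general estimates, stated in section \ref{s3}, and none of them involves $X$ or an energy functional.

Several ideas are borrowed. Running the path backward is due to Bando--Mabuchi \cite{BM}, and deducing linear growth from a lower bound at a larger value of $\beta$ is Sz\'ekelyhidi's argument \cite{Sz}. Starting at a very negative parameter and using the Chern--Lu inequality are features of the Ricci continuity method \cite{JMR}. That a Poincar\'e inequality yields exponential integrability goes back to Gromov--Milman \cite{GM}; here it replaces the Green function bound, or the uniform Skoda theorem used in pluripotential proofs such as \cite{BBEGZ}. Our contribution is this form of the $C^0$ estimate and the reduction of the whole theorem to it.

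Section \ref{s2} collects the identities for the functionals. Section \ref{s3} proves compactness and part (1), and section \ref{s4} proves part (2) and the corollary. The conical results of \cite{JLZ} are not discussed.

\section{The twisted energy functionals}\label{s2}
Functions are real valued. For $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$ we put $\Delta_\omega v=g^{i\bar j}v_{i\bar j}$ and $|\partial v|^2=g^{i\bar j}v_iv_{\bar j}$, and we let $V=\int_M\omega_0^n$. If $\ddb v$ is invariant then so is $v$: the function $(\IM X)v$ is pluriharmonic, hence constant, and it vanishes at a maximum of $v$. Thus all potentials below are invariant.

Since $H^{0,1}(M)=0$, each $\omega\in\KX$ has a unique real function $\theta_\omega$ with $i_X\omega=\sqrt{-1}\,\overline\partial\theta_\omega$ and $\int_Me^{\theta_\omega}\omega^n=V$. Then $L_X\omega=\ddb\theta_\omega$. Set
\[
m_\omega=V^{-1}e^{\theta_\omega}\omega^n,\qquad \Box_\omega=\Delta_\omega+X .
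\]
So $m_\omega$ is a probability measure, and $\Ric_X(\omega)=-\ddb\log m_\omega$. Because $X^i=g^{i\bar j}(\theta_\omega)_{\bar j}$, integration by parts gives
\begin{equation}\label{parts}
\int_M w\,\Box_\omega v\,dm_\omega=-\int_M g^{i\bar j}v_iw_{\bar j}\,dm_\omega .
\end{equation}
On invariant functions $\Box_\omega$ equals $\Delta_\omega+\operatorname{Re}X$. This is a real elliptic operator, self-adjoint on $L^2(m_\omega)$ by \eqref{parts}, and it commutes with the flow of $\IM X$. The spectral theorem and the Fredholm alternative therefore apply to $\Box_\omega$ on invariant functions.

Let $\chi\in\KX$ and $\omega=\chi+\ddb\varphi\in\KX$. Then
\begin{equation}\label{var}
\theta_\omega=\theta_\chi+X(\varphi),\qquad \dot m_\omega=(\Box_\omega\dot\varphi)\,m_\omega ,
\end{equation}
where a dot is the derivative along a path of potentials. No constant appears in the first formula, since by \eqref{parts} the mass of $e^{\theta_\chi+X(\varphi)}\omega^n$ does not vary along a path. At an extremum of $\theta_\omega$ the field $X$ vanishes, so $\theta_\omega=\theta_\chi$ there. Hence $a=\max|\theta_\omega|$ is the same for all $\omega\in\KX$, and we recover Zhu's bound \cite{Z}:
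\begin{equation}\label{zhu}
|\theta_\omega|\le a,\qquad |X(\varphi)|\le2a .
\end{equation}

For a path $\omega_s=\chi+\ddb\varphi_s$ with $\varphi_0=0$ and $\varphi_1=\varphi$, define as in \cite{TZ}
\[
\widetilde I_\chi(\omega)=\int_M\varphi\,(dm_\chi-dm_\omega),\qquad
\widetilde J_\chi(\omega)=\int_0^1\!\!\int_M\dot\varphi_s\,(dm_\chi-dm_{\omega_s})\,ds .
\]
The second integral is independent of the path, by \eqref{var} and the symmetry of $\Box_\omega$. Omitting the weights $e^\theta$ gives Aubin's functional $J_\chi$. We write $D_\chi=\widetilde I_\chi-\widetilde J_\chi$, so that
\begin{equation}\label{dD}
\dot D_\chi=-\int_M\varphi\,\Box_\omega\dot\varphi\,dm_\omega .
\end{equation}

\begin{lem}\label{compare}
The functionals $J_\chi,\widetilde I_\chi,\widetilde J_\chi,D_\chi$ are nonnegative, and each is at most $C(n,a)$ times any other. If $\chi'=\chi+\ddb\psi\in\KX$, then $|D_\chi-D_{\chi'}|\le2\osc\psi$.
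\end{lem}

\begin{proof}
Take $\omega_s=(1-s)\chi+s\omega$ and put
\[
q(s)=-\frac{d}{ds}\int_M\varphi\,dm_{\omega_s}=\frac nV\int_Me^{\theta_{\omega_s}}\sqrt{-1}\,\partial\varphi\wedge\overline\partial\varphi\wedge\omega_s^{n-1}.
\]
Then $\widetilde I_\chi$, $\widetilde J_\chi$ and $D_\chi$ are the integrals over $[0,1]$ of $q$, $(1-s)q$ and $sq$. Expand $\omega_s^{n-1}$ and use \eqref{zhu}. Each of the four functionals is then comparable to the sum of the nonnegative numbers $V^{-1}\int_M\sqrt{-1}\,\partial\varphi\wedge\overline\partial\varphi\wedge\omega^j\wedge\chi^{n-1-j}$, $0\le j\le n-1$.

Integrating \eqref{dD} from $\chi'$ to $\omega$ gives
\[
D_\chi(\omega)-D_{\chi'}(\omega)=D_\chi(\chi')+\int_M\psi\,(dm_{\chi'}-dm_\omega).
\]
Since $0\le D_\chi(\chi')\le\widetilde I_\chi(\chi')\le\osc\psi$, the second claim follows.
\end{proof}

Define $h_\omega$ by $\Ric(\omega)-\beta\omega-\eta=\ddb h_\omega$ and $\int_Me^{h_\omega}\omega^n=V$. The twisted $K$--energy is
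\[
\widetilde\mu_{\omega_0,\eta}(\omega)=\frac{\sqrt{-1}\,n}{2\pi V}\int_0^1\!\!\int_Me^{\theta_{\omega_s}}\,\partial(h_{\omega_s}-\theta_{\omega_s})\wedge\overline\partial\dot\varphi_s\wedge\omega_s^{n-1}\,ds ,
\]
taken along a path from $\omega_0$ to $\omega$. We write $\MM=2\pi\widetilde\mu_{\omega_0,\eta}$. The probability measure $\nu_\chi=V^{-1}e^{h_\chi}\chi^n$ satisfies $-\ddb\log\nu_\chi=\beta\chi+\eta$. Hence, for every real $t$,
\begin{equation}\label{potential}
\ddb\Big(\log\frac{m_\omega}{\nu_\chi}+t\varphi\Big)=t\omega+(\beta-t)\chi+\eta-\Ric_X(\omega).
\end{equation}
For probability measures let $H(m|\nu)=\int_M\log(m/\nu)\,dm$, which is nonnegative by Jensen's inequality. The next lemma is the Chen--Tian formula, in the form used by Berman \cite{B}.

\begin{lem}\label{entropy}
For any $\chi\in\KX$ and $\omega=\chi+\ddb\varphi\in\KX$,
\begin{gather}
\dot\MM=\int_M\Big(\log\frac{m_\omega}{\nu_\chi}+\beta\varphi\Big)\Box_\omega\dot\varphi\,dm_\omega,\label{dM}\\
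\MM(\omega)-\MM(\chi)=H(m_\omega|\nu_\chi)-H(m_\chi|\nu_\chi)-\beta D_\chi(\omega).\label{CT}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{parts}, $\dot\MM=\int_M(\theta_\omega-h_\omega)\Box_\omega\dot\varphi\,dm_\omega$. By \eqref{potential} at $t=\beta$, the function $\theta_\omega-h_\omega$ differs from $\log(m_\omega/\nu_\chi)+\beta\varphi$ by a constant. This gives \eqref{dM}. By \eqref{var} and \eqref{dD}, the right side of \eqref{dM} is the derivative of $H(m_\omega|\nu_\chi)-\beta D_\chi(\omega)$. So $\MM$ is well defined and \eqref{CT} holds.
\end{proof}

\section{Existence of twisted K\"ahler--Ricci solitons}\label{s3}
Fix $\chi\in\KX$. For $t\le\beta$, negative values included, consider the equation
\begin{equation}\label{path}
\Ric_X(\omega)=t\omega+(\beta-t)\chi+\eta,\qquad\omega=\chi+\ddb\varphi\in\KX .
\end{equation}
At $t=\beta$ it is \eqref{soliton}, whatever $\chi$ is. By \eqref{potential} it is equivalent to
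\begin{equation}\label{MA}
\log\frac{m_\omega}{\nu_\chi}+t\varphi=\text{constant}.
\end{equation}
Fix $0<\alpha<1$, and let $C^{k,\alpha}_X$ denote the invariant functions of class $C^{k,\alpha}$. We begin with the weighted Bochner formula (cf.\ \cite{F}).

\begin{lem}\label{bochner}
Let $\omega\in\KX$ satisfy $\Ric_X(\omega)=t\omega+\rho$ with $\rho\ge0$, and write $\Box=\Box_\omega$, $m=m_\omega$. Every smooth invariant function $v$ satisfies
\begin{gather}
\int_M(\Box v+tv)\,\Box v\,dm\ge0,\label{boch}\\
t\Big(\int_Mv^2\,dm-\Big(\int_Mv\,dm\Big)^2\Big)\le\int_M|\partial v|^2\,dm .\label{poincare}
\end{gather}
If $\rho$ is strictly positive at some point, then $\Box+t:C_X^{2,\alpha}/\mathbb R\to C_X^{0,\alpha}/\mathbb R$ is an isomorphism.
\end{lem}

\begin{proof}
Put $\theta=\theta_\omega$ and $Y^i=g^{i\bar j}v_{\bar j}$. Since $\Box v$ is real, $\Box v=g^{i\bar j}(v_{i\bar j}+\theta_iv_{\bar j})$. Commuting covariant derivatives,
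\[
(\Box v)_{\bar k}=g^{i\bar j}e^{-\theta}\big(e^\theta v_{\bar j\bar k}\big)_i-(R_{i\bar k}-\theta_{i\bar k})Y^i .
\]
Multiply by $\overline{Y^k}$ and integrate by parts. This gives
\[
\int_M(\Box v+tv)\,\Box v\,dm=\int_M\big(|\overline\partial Y|^2+\rho_{i\bar k}Y^i\overline{Y^k}\big)\,dm ,
\]
which proves \eqref{boch}. Applied to eigenfunctions, \eqref{boch} shows that every nonzero eigenvalue of $-\Box$ on invariant functions is at least $t$. This is \eqref{poincare}.

If $\Box v+tv$ is constant, the left side of the last identity is zero. Then $Y$ is holomorphic and vanishes on the open set where $\rho>0$. If that set is nonempty, $Y=0$ and $v$ is constant. The Fredholm alternative on functions of mean zero gives the isomorphism.
\end{proof}

\begin{prop}\label{open}
Let $\omega$ solve \eqref{path} at $t_0\le\beta$. Suppose that $t_0<\beta$, or that $\eta$ is strictly positive at some point. Then $\omega$ belongs to a family $\omega_t$ of solutions, defined for $t$ near $t_0$. For $t\le\beta$, the function $D_\chi(\omega_t)$ is nondecreasing and $\MM(\omega_t)$ is nonincreasing.
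\end{prop}

\begin{proof}
View the left side of \eqref{MA} as a map from an open subset of $\mathbb R\times C_X^{2,\alpha}/\mathbb R$ to $C_X^{0,\alpha}/\mathbb R$. Its derivative in $\varphi$ is $\Box_\omega+t_0$, which is invertible by Lemma \ref{bochner}. The implicit function theorem gives a $C^1$ family $\varphi_t$ of solutions. Differentiating \eqref{MA} shows that $\Box\dot\varphi+t\dot\varphi+\varphi$ is constant on $M$, and elliptic regularity shows that $\varphi$ and $\dot\varphi$ are smooth. For $t\le\beta$, formulas \eqref{dD}, \eqref{boch}, \eqref{dM} and \eqref{MA} now give
\[
\dot D_\chi=\int_M(\Box\dot\varphi+t\dot\varphi)\,\Box\dot\varphi\,dm\ge0,\qquad
\dot\MM=-(\beta-t)\dot D_\chi\le0 .\qedhere
\]
\end{proof}

Here are the three estimates that we quote. In the first two, $\chi$ is a fixed K\"ahler metric on a compact manifold.

\begin{itemize}
\item[(A)] (Ko{\l}odziej \cite{K}.) Let $r>1$. If $\omega=\chi+\ddb\varphi$ is K\"ahler and $\|\omega^n/\chi^n\|_{L^r(\chi^n)}\le\Lambda$, then $\osc\varphi\le C(\chi,r,\Lambda)$.
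\item[(B)] (Chern--Lu inequality \cite{L}; see also \cite[\S7]{JMR}.) There is $b\ge0$, depending only on $\chi$, such that for every K\"ahler metric $\omega$ the trace $S=\tr_\omega\chi$ satisfies
\[
\Delta_\omega\log S\ge S^{-1}\langle\Ric(\omega),\chi\rangle_\omega-bS .
\]
Here $\langle\rho,\chi\rangle_\omega=g^{i\bar l}g^{k\bar j}\rho_{i\bar j}\chi_{k\bar l}$.
\item[(C)] (Evans--Krylov estimate, in the form of \cite[Theorem 1.1]{W}.) Let $v$ be smooth and plurisubharmonic on the unit ball of $\mathbb C^n$, with $\det(v_{i\bar j})=e^F$. If $|v|$, $\Delta v$ and $\|F\|_{C^{0,\alpha}}$ are at most $\Lambda$, then $\|v\|_{C^{2,\alpha/2}(B_{1/2})}\le C(n,\alpha,\Lambda)$.
\end{itemize}

\begin{prop}\label{compact}
Let $T,B\ge0$. The set of pairs $(t,\omega)$ such that $-T\le t\le\beta$, $\omega$ solves \eqref{path} at $t$, and $D_\chi(\omega)\le B$ is compact in the $C^\infty$ topology.
\end{prop}

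\begin{proof}
Constants may depend on $\chi,\beta,\eta,X,T,B$, but not on the pair. Write $m=m_\omega$, $\nu=\nu_\chi$, $\Box=\Box_\omega$ and $S=\tr_\omega\chi$. Normalize $\sup\varphi=0$ and put $u=-\varphi\ge0$.

Since $\Delta_\chi\varphi>-n$, Green's formula for the fixed metric $\chi$ gives $\int_Mu\,\chi^n\le C$. By Lemma \ref{compare} there is then a constant $K>0$ with
\begin{equation}\label{mean}
\int_Mu\,dm=\int_Mu\,dm_\chi+\widetilde I_\chi(\omega)\le K .
\end{equation}
By \eqref{MA} and Jensen's inequality,
\begin{equation}\label{density}
f:=\frac m\nu=\frac{e^{tu}}N,\qquad N=\int_Me^{tu}\,d\nu\ge\exp\Big(t\int_Mu\,d\nu\Big)\ge C^{-1}.
\end{equation}
With $A=n+2a$, the bound \eqref{zhu} gives
\begin{equation}\label{sub}
\Box u=S-n-X(\varphi)\ge S-A\ge-A .
\end{equation}

\smallskip\noindent\textbf{Step 1: the $C^0$ estimate.}
Let $p=2/A$. We claim that $\int_Mf^{1+p}\,d\nu\le C$. If $t\le0$, then $f\le C$ by \eqref{density}. If $t>0$, put $w=e^{ptu/2}$. By \eqref{parts} and \eqref{sub},
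\[
\int_M|\partial w|^2\,dm=-\frac{pt}4\int_Mw^2\,\Box u\,dm\le\frac t2\int_Mw^2\,dm .
\]
Insert this in \eqref{poincare}. The factor $t$ cancels, and we get $\|w\|_2\le\sqrt2\,\|w\|_1$, with norms taken with respect to $m$. By \eqref{mean}, the set $\{u>8K\}$ has measure at most $1/8$. Applying the Cauchy--Schwarz inequality on that set,
\[
\|w\|_2\le\sqrt2\,\|w\|_1\le\sqrt2\Big(e^{4p\beta K}+\frac{\|w\|_2}{\sqrt8}\Big)=\sqrt2\,e^{4p\beta K}+\frac12\|w\|_2 .
\]
Thus $\|w\|_2\le C$, and $\int_Mf^{1+p}\,d\nu=\int_Mf^p\,dm=N^{-p}\|w\|_2^2\le C$, as claimed.

Since $\omega^n/\chi^n=e^{h_\chi-\theta_\omega}f$ and $|\theta_\omega|\le a$, estimate (A) gives $u\le C$. Consequently $|\log N|\le C$ and $C^{-1}\chi^n\le\omega^n\le C\chi^n$.

\smallskip\noindent\textbf{Step 2: higher order estimates.}
The Lie derivative of $S=g^{i\bar j}\chi_{i\bar j}$ is $X(S)=\tr_\omega(L_X\chi)-\langle L_X\omega,\chi\rangle_\omega$. Combine this with (B), and use $\Ric_X(\omega)\ge-T\omega$ and $L_X\chi\ge-C\chi$:
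\[
\Box\log S\ge\frac{\langle\Ric_X(\omega),\chi\rangle_\omega+\tr_\omega(L_X\chi)}S-bS\ge-C-bS .
\]
By \eqref{sub}, $\Box(\log S+(b+1)u)\ge S-C$. So $S\le C$ at a maximum point of $\log S+(b+1)u$. As $u$ is bounded, $S\le C$ everywhere. Together with the bound on $\omega^n$, this gives $C^{-1}\chi\le\omega\le C\chi$.

Now $\varphi$ and $\Delta_\chi\varphi$ are bounded, so $\varphi$ is bounded in $C^{1,\alpha}$. The exponent in
\[
(\chi+\ddb\varphi)^n=e^{h_\chi-\theta_\chi-X(\varphi)-t\varphi-\log N}\chi^n
\]
is therefore bounded in $C^{0,\alpha}$, and (C) bounds $\varphi$ in $C^{2,\alpha/2}$. Differentiating the equation and applying the Schauder estimates bounds all derivatives of $\varphi$. By the Arzel\`a--Ascoli theorem, every sequence of pairs has a smoothly convergent subsequence. The limit satisfies $\omega\ge C^{-1}\chi$, so it belongs to the set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
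Choose $T>0$ so large that
\[
\chi=\frac{\Ric_X(\omega_0)+T\omega_0-\eta}{\beta+T}
\]
is positive. Then $\chi\in\KX$, and $\omega_0$ solves \eqref{path} at $t=-T$. Consider the pairs $(t,\omega)$ such that $-T\le t\le\beta$, $\omega$ solves \eqref{path} at $t$, and $\MM(\omega)\le0$. This set contains $(-T,\omega_0)$. Properness bounds $J_{\omega_0}$ on it, and then Lemma \ref{compare} bounds $D_\chi$. So the set is compact by Proposition \ref{compact}. Take a pair in it with $t$ maximal. If $t<\beta$, Proposition \ref{open} gives a pair in the set with larger $t$. Hence $t=\beta$, and $\omega$ solves \eqref{soliton}.
\end{proof}

\section{The linear Moser--Trudinger inequality}\label{s4}
Following the same path in the opposite direction gives an inequality between entropy and energy.

\begin{prop}\label{talagrand}
Let $\gamma>0$ and $\omega_*\in\KX$. Suppose that $\Ric_X(\omega_*)-\gamma\omega_*$ is semipositive, and strictly positive at some point. Then
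\[
H(m_\chi|m_{\omega_*})\ge\gamma D_{\omega_*}(\chi)\qquad\text{for all }\chi\in\KX .
\]
\end{prop}

\begin{proof}
In this proof we apply sections \ref{s2} and \ref{s3} with $\beta=\gamma$ and $\eta=\Ric_X(\omega_*)-\gamma\omega_*$. Given $\chi$, consider the pairs $(t,\omega)$ such that $0\le t\le\gamma$, $\omega$ solves \eqref{path} at $t$, and
\[
D_\chi(\omega)\le D_\chi(\omega_*),\qquad\MM(\omega)\ge\MM(\omega_*).
\]
This set contains $(\gamma,\omega_*)$, and it is compact by Proposition \ref{compact}. Take a pair in it with $t$ minimal. By Proposition \ref{open}, $t=0$. Then $m_\omega=\nu_\chi$ by \eqref{MA}, and \eqref{CT} gives
\[
\MM(\omega_*)\le\MM(\omega)=\MM(\chi)-H(m_\chi|\nu_\chi)-\gamma D_\chi(\omega)\le\MM(\chi).
\]
Finally $\nu_{\omega_*}=m_{\omega_*}$, because $\omega_*$ solves \eqref{soliton}. So \eqref{CT} with base point $\omega_*$ reads $\MM(\chi)-\MM(\omega_*)=H(m_\chi|m_{\omega_*})-\gamma D_{\omega_*}(\chi)$.
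\end{proof}

To obtain linear growth we need this inequality for some $\gamma>\beta$. Solving one linear equation achieves this.

\begin{lem}\label{perturb}
Under the assumptions of Theorem \ref{main}(2), there is $\hat\omega\in\KX$ with $\Ric_X(\hat\omega)>\beta\hat\omega$.
\end{lem}

\begin{proof}
Write $\omega=\omega_{TKS}$. We have $\beta<1$, since $(1-\beta)V=\int_M\eta\wedge\omega^{n-1}>0$. Let $\eta-(1-\beta)\omega=\ddb G$. By Lemma \ref{bochner} there is a smooth invariant function $v$ such that $\Box_\omega v+\beta v-G$ is constant. For $\omega_s=\omega+s\ddb v$, formula \eqref{var} gives
\begin{align*}
\Ric_X(\omega_s)-\beta\omega_s&=\eta-\ddb\Big(\log\frac{m_{\omega_s}}{m_\omega}+s\beta v\Big)\\
&=\eta-s\ddb G+O(s^2)\\
&=(1-s)\eta+s(1-\beta)\omega+O(s^2).
\end{align*}
The error term is uniform on $M$. So this form is positive for small $s>0$, and we take $\hat\omega=\omega_s$.
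\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take $\hat\omega$ from Lemma \ref{perturb}, and choose $\delta>0$ with $\Ric_X(\hat\omega)>(\beta+\delta)\hat\omega$. Put $F=\log(m_{\hat\omega}/\nu_{\hat\omega})$. By \eqref{CT} and Proposition \ref{talagrand} with $\gamma=\beta+\delta$, every $\omega\in\KX$ satisfies
\begin{align*}
\MM(\omega)-\MM(\hat\omega)&=H(m_\omega|m_{\hat\omega})-\beta D_{\hat\omega}(\omega)+\int_MF\,(dm_\omega-dm_{\hat\omega})\\
&\ge\delta D_{\hat\omega}(\omega)-\osc F .
\end{align*}
Write $\hat\omega=\omega_0+\ddb\psi$. By Lemma \ref{compare},
\[
2\pi\,\widetilde\mu_{\omega_0,\eta}(\omega)\ge\frac{\delta}{C(n,a)}\,\widetilde J_{\omega_0}(\omega)-\big(\osc F+2\delta\osc\psi+|\MM(\hat\omega)|\big).
\]
This is \eqref{MT}. Properness follows because $\widetilde J_{\omega_0}$ and $J_{\omega_0}$ are comparable. The data $\hat\omega$, $\delta$, $F$ and $a$ depend only on $\beta,\eta,X$ and $(M,\omega_{TKS})$. The base point $\omega_0$ enters only through $\osc\psi$ and $\MM(\hat\omega)$.
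\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A twisting form has $\int_M\eta^n=(1-\beta)^nV>0$, so it is strictly positive somewhere. Thus (1) implies (2) by Lemma \ref{perturb}. The preceding proof used only the existence of $\hat\omega$, so (2) implies (3). Theorem \ref{main}(1) shows that (3) implies (4), and (4) implies (1) on taking $\eta=(1-\beta)\omega_0$.
\end{proof}

\end{document}
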